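\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scM}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\tr}{tr}

\title[Relative K-stability of extremal K\"ahler manifolds]{A short proof of relative K-stability for extremal K\"ahler manifolds}
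\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dervan's theorem that a compact K\"ahler manifold with an extremal metric is relatively K-stable. Each K\"ahler metric in the class gives a lower bound for the Donaldson--Futaki invariant of a test configuration, and strict stability follows by differentiating this bound at the extremal metric. The only nonlinear analysis quoted is Chen's construction of geodesic segments. The proof uses no gluing, no regularity or uniqueness theorem for minimisers of the Mabuchi functional, and does not assume the convexity of that functional along weak geodesics.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler metric on a compact complex manifold is \emph{extremal}, in the sense of Calabi, when the gradient of its scalar curvature is holomorphic. Such metrics need not exist in a given K\"ahler class, and obstructions come from degenerations of the manifold. For constant scalar curvature K\"ahler (cscK) metrics this is expressed by the K-stability of Tian and Donaldson \cite{Tian,Don02}, which Sz\'ekelyhidi adapted to extremal metrics by working relative to a torus of automorphisms \cite{Sz07}. Dervan--Ross and Sj\"ostr\"om Dyrefelt carried K-stability over to arbitrary K\"ahler classes \cite{DR,SD18}, and Dervan then proved the following.

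\begin{theorem}[\cite{Der}]\label{main}
A compact K\"ahler manifold $(X,[\omega])$ with an extremal metric in $[\omega]$ is relatively K-stable. That is, if $T$ is a maximal torus, then
\[
\DF_T(\X,\A)\geq 0
\]
for every $T$-invariant test configuration $(\X,\A)$, and the inequality is strict whenever the projection of $(\X,\A)$ orthogonal to $T$ has positive norm.
\end{theorem}

Here $\X$ may be singular, its central fibre may be non-reduced, and neither $[\omega]$ nor $\A$ need be rational. When the Futaki invariant vanishes we have $\DF_T=\DF$, so the theorem contains:

\begin{corollary}[\cite{Der}]
A compact K\"ahler manifold with a cscK metric is equivariantly K-polystable.
\end{corollary}

Our purpose is to give a short proof of Theorem \ref{main}. Let $\omega$ be the extremal metric. A test configuration assigns to each K\"ahler potential $f$ near $0$ a bounded function $u_f$ on $X$, which one can think of as the initial velocity of the geodesic ray from $f$ towards the test configuration. We show that
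\begin{equation}\label{intro-ineq}
\DF_T(\X,\A)\geq-\int_X u_f\,R_f\,\omega_f^n,
\end{equation}
where $R_f=0$ is the extremal equation for $\omega_f$. Setting $f=0$ gives semistability.

The main observation is that \eqref{intro-ineq} also gives stability. If $\DF_T(\X,\A)=0$, the right hand side has a maximum at $f=0$, so we differentiate it there. This requires $u_f$ to depend continuously on $f$, which holds because the maximum principle makes $f\mapsto u_f(x)$ \emph{concave}. The linearisation of $R_f$ is minus the Lichnerowicz operator, so $u_0$ lies in the kernel of that operator. Thus $u_0$ is a hamiltonian for $T$, and the projection of the test configuration has norm zero.

A second observation makes the proof of \eqref{intro-ineq} a calculation with smooth metrics. Chen showed that the Mabuchi functional is almost convex along $\eps$-geodesics when $c_1(X)\leq0$ \cite{Chen}. His calculation works on every compact K\"ahler manifold, once the volume form in the $\eps$-geodesic equation is multiplied by a smooth approximation of $e^{-K\varphi}$, where $\varphi$ is the weak geodesic and $K$ is large.

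Apart from textbook material, we quote three results: Chen's theorem on geodesic segments (Theorem \ref{chen}), Calabi's theorem on the isometry group of an extremal metric, and equivariant resolution of singularities.

\subsection{Comparison with other work}

There are two established routes from semistability to stability. The first is due to Stoppa and Stoppa--Sz\'ekelyhidi in the projective case \cite{Sto,StSz}, and is the one taken in \cite{Der}. One finds a destabilising point, expands the numerical invariants of the blowup at that point, and contradicts the gluing theorem of Arezzo--Pacard--Singer \cite{APS}. The second is due to Berman--Darvas--Lu \cite{BDL}, with extensions in \cite{SD20,He,AJL}. It passes through coercivity of the Mabuchi functional, and rests on the regularity of its finite energy minimisers and their uniqueness up to automorphisms. For general K\"ahler classes, both routes also use the convexity theorem of Berman--Berndtsson \cite{BB}. Here the passage to stability is the few lines of Section \ref{sec-stable}. We do not recover the stronger conclusions of the second route, such as coercivity, nor the refinement of the equality case in Dervan's appendix to \cite{SD20}.

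Several of our intermediate statements are known, and we prove them in order to keep the argument complete. Proposition \ref{segment}(i) goes back to Berndtsson \cite{Bern}. Proposition \ref{segment}(iii) is due to Berman--Berndtsson \cite{BB}, who use Bergman kernels; Chen--Li--P\u aun give another proof of convexity using fibrewise Monge--Amp\`ere equations \cite{CLP}. In those papers a weight like $e^{-K\varphi}$ serves to truncate the entropy, whereas we put it into the equation. Lemma \ref{slope} is the easy half of the slope formula of \cite{Tian,BHJ,DR,SD18}. Rays were obtained as limits of segments by Chen \cite{Chen3}. Theorem \ref{velocity}(ii) is a version of Hisamoto's description of the norms and projections of a test configuration \cite{His16,His16b}; see also \cite{Der,Yao}. Inequalities such as Theorem \ref{velocity}(iii) underlie the lower bounds on the Calabi functional in \cite{Don05,Chen3,Der}. Finally, the uniqueness proof in \cite{BB} also combines a slope inequality with a first order perturbation of a cscK metric. We have not found the two observations above in the literature.

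\subsection{Outline}

Section \ref{sec-def} recalls the definitions. Section \ref{sec-bounds} constructs the functions $u_f$, for any K\"ahler class. The extremal metric enters in Section \ref{sec-extremal}, where Theorem \ref{main} is proved.

\vspace{3mm}
\noindent{\bf Notation and conventions:} $X$ is a compact connected K\"ahler manifold of dimension $n$. We put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$, so that $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $\Ric(\nu)=-dd^c\log\nu$ for a volume form $\nu$. The metric $\omega_\varphi=\omega+dd^c\varphi$ has Ricci form $\Ric(\omega_\varphi^n)$ and scalar curvature $S_\varphi=\tr_\varphi\Ric(\omega_\varphi^n)$, with average $\hat S=n\,c_1(X).[\omega]^{n-1}/[\omega]^n$. For real functions $a,b$ we write
\[
\Delta_\varphi a=\tr_\varphi dd^ca,\qquad (a,b)_\varphi\,\omega_\varphi^n=n\,da\wedge d^cb\wedge\omega_\varphi^{n-1},\qquad |\partial a|^2_\varphi=(a,a)_\varphi .
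\]
On $\C^*$ we use the coordinate $\tau$ and set $s=-\log|\tau|^2$. A dot denotes $\partial/\partial s$. Obvious pullbacks are omitted.

\section{Relative K-stability}\label{sec-def}

\subsection{Hamiltonians}

Let $T$ be a compact torus, with Lie algebra $\ft$, in the reduced automorphism group of $X$. This is the connected group generated by the holomorphic vector fields that have a zero, and the condition on $T$ is exactly what is needed for hamiltonians to exist. ``Maximal'' will mean maximal among such tori.

Take $\omega$ to be $T$-invariant, and let $\scH$ be the convex set of smooth $T$-invariant functions $\varphi$ with $\omega_\varphi>0$. Each $\xi\in\ft$ has a hamiltonian $\theta_\xi$, determined by $\iota_\xi\omega=-d\theta_\xi$ and $\int_X\theta_\xi\,\omega^n=0$. By Cartan's formula,
\[
\theta_{\xi,\varphi}=\theta_\xi+d^c\varphi(\xi)
\]
is a hamiltonian for $\xi$ with respect to $\omega_\varphi$. The \emph{Futaki invariant} is
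\[
F(\xi)=\int_X\theta_\xi\,(S_0-\hat S)\,\omega^n,
\]
and depends only on the class $[\omega]$.

\subsection{Relative K-stability for K\"ahler manifolds}

The definitions below are those of \cite{DR,SD18,Der}, stated for compactified test configurations.

\begin{definition}
A \emph{test configuration} $(\X,\A)$ for $(X,[\omega])$ consists of
\begin{itemize}
\item[(i)] a normal compact K\"ahler space $\X$ and a flat map $\pi:\X\to\pr^1$;
\item[(ii)] a $\C^*$-action on $\X$ lifting the standard one, and an equivariant isomorphism $\X\setminus\X_0\cong X\times(\pr^1\setminus\{0\})$ over $\pr^1$, with $\C^*$ acting trivially on $X$;
\item[(iii)] an invariant $(1,1)$-class $\A$ restricting to $[\omega]$ on the non-zero fibres, which is relatively K\"ahler: $\A+m\pi^*c_1(\pr^1)$ is K\"ahler for $m\gg0$.
\end{itemize}
It is \emph{$T$-invariant} if the action of $T$ on $X\times(\pr^1\setminus\{0\})$ through the first factor extends to $(\X,\A)$.
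\end{definition}

Fix a $T$-invariant test configuration, and an equivariant resolution $\Y\to\X$ which is an isomorphism away from $\X_0$. The \emph{Donaldson--Futaki invariant} is the following intersection number on $\Y$:
\[
\DF(\X,\A)=\frac{\hat S}{n+1}\A^{n+1}-\big(c_1(\Y)-\pi^*c_1(\pr^1)\big).\A^n .
\]
Adding a multiple of $\pi^*c_1(\pr^1)$ to $\A$ changes neither this number nor the inner products defined below. After doing so and averaging, we may choose an $S^1\times T$-invariant K\"ahler form $\Omega\in\A$. On $\Y$ it is smooth and semipositive, and it is positive away from $\Y_0$.

Let $\alpha$ be the generator, of period one, of the $S^1$-action. Every $\zeta\in\R\alpha\oplus\ft$ has a smooth invariant hamiltonian $h_\zeta$ on $\Y$, with $\iota_\zeta\Omega=-dh_\zeta$. Indeed, the closed form $\iota_\zeta\Omega$ is exact on the fibre over $\infty$, onto which $\Y\setminus\Y_0$ retracts, and any loop in $\Y$ can be moved off the divisor $\Y_0$.

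Integrals over the central fibre are taken with multiplicities. We write them over $\X_0$ and compute them on the cycle $\Y_0$, which pushes forward to $\X_0$. By the Poincar\'e--Lelong formula, each smooth function $a$ on $\Y$ satisfies
\begin{equation}\label{fibre}
\lim_{\tau\to0}\int_{\Y_\tau}a\,\Omega^n=\int_{\X_0}a\,\Omega^n .
\end{equation}
Normalise all hamiltonians by $\int_{\X_0}h_\zeta\,\Omega^n=0$, and put
\[
\langle\zeta,\zeta'\rangle=\int_{\X_0}h_\zeta h_{\zeta'}\,\Omega^n,\qquad \|\zeta\|_2^2=\langle\zeta,\zeta\rangle .
\]
This form is positive definite on $\ft$, by \eqref{FM} below. For an orthogonal basis $\beta_1,\dots,\beta_d$ of $\ft$, set
\[
\DF_T(\X,\A)=\DF(\X,\A)-\sum_i\frac{\langle\alpha,\beta_i\rangle}{\langle\beta_i,\beta_i\rangle}F(\beta_i),
\qquad
\alpha^\perp=\alpha-\sum_i\frac{\langle\alpha,\beta_i\rangle}{\langle\beta_i,\beta_i\rangle}\beta_i .
\]
The \emph{norm of the projection} of $(\X,\A)$ is $\|\alpha^\perp\|_2=\min_{\xi\in\ft}\|\alpha+\xi\|_2$.

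\begin{definition}
Let $T$ be maximal. Then $(X,[\omega])$ is \emph{relatively K-stable} if $\DF_T(\X,\A)>0$ for every $T$-invariant test configuration with $\|\alpha^\perp\|_2>0$. It is \emph{equivariantly K-polystable} if moreover $F$ vanishes on $\ft$.
\end{definition}

\section{Lower bounds on the Donaldson--Futaki invariant}\label{sec-bounds}

In this section $T$ need not be maximal, and $\omega$ is any $T$-invariant K\"ahler metric.

\subsection{Geodesics and the Mabuchi functional}

The Monge--Amp\`ere energy $E$ and the Mabuchi functional $\scM$ vanish at $0$ and satisfy
\[
\frac{d}{ds}E(\varphi_s)=\int_X\dot\varphi\,\omega_\varphi^n,\qquad
\frac{d}{ds}\scM(\varphi_s)=-\int_X\dot\varphi\,(S_\varphi-\hat S)\,\omega_\varphi^n
\]
along smooth paths in $\scH$. Explicitly \cite{Chen2}, $E(\varphi)=\frac1{n+1}\sum_{j=0}^n\int_X\varphi\,\omega^j\wedge\omega_\varphi^{n-j}$ and
\begin{equation}\label{chen-tian}
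\scM(\varphi)=\int_X\log\frac{\omega_\varphi^n}{\omega^n}\,\omega_\varphi^n+\hat S\,E(\varphi)-\sum_{j=0}^{n-1}\int_X\varphi\,\Ric(\omega^n)\wedge\omega^j\wedge\omega_\varphi^{n-1-j}.
\end{equation}

Let $\scL_\varphi$ be the real part of the Lichnerowicz operator $\mathcal D^*\mathcal D$ of $\omega_\varphi$, where $\mathcal D=\bar\partial\nabla^{1,0}$. It is elliptic, self-adjoint and non-negative on real functions, and its kernel consists of the hamiltonians of holomorphic Killing fields \cite[Chapter 4]{Sz14}.

Along a smooth path in $\scH$, consider the derivation $Da=\dot a-(a,\dot\varphi)_\varphi$ and the geodesic curvature $c=\ddot\varphi-|\partial\dot\varphi|_\varphi^2$. We will use four standard identities:
\begin{equation}\label{D}
\frac{d}{ds}\int_Xa\,\omega_\varphi^n=\int_XDa\,\omega_\varphi^n,\qquad
D\dot\varphi=c,\qquad D\theta_{\xi,\varphi}=0,\qquad DS_\varphi=-\scL_\varphi\dot\varphi .
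\end{equation}
The first is an integration by parts, and the second is the definition of $c$. The third follows by contracting $d^c\dot\varphi\wedge\omega_\varphi^n=0$ with $\xi$. The fourth is the linearisation of the scalar curvature \cite[Chapter 4]{Sz14}.

A path $\varphi_s$ defines an $S^1$-invariant function $\Phi(x,\tau)=\varphi_s(x)$. If $\Phi$ is continuous and $\omega+dd^c\Phi\geq0$ as a current, we call the path a \emph{subgeodesic}. Convex combinations of subgeodesics are subgeodesics.

\begin{theorem}[Chen]\label{chen}
Let $\varphi_0,\varphi_L\in\scH$, with $L>0$. They are joined by a $T$-invariant subgeodesic $\varphi\in C^1(X\times[0,L])$, called the \emph{weak geodesic}, with the following properties.
\begin{itemize}
\item[(i)] A subgeodesic on a closed subinterval of $[0,L]$ which lies below $\varphi$ at both ends lies below $\varphi$ throughout.
\item[(ii)] Let $B$ be a smooth $T$-invariant function on $X\times[0,L]$. For small $\eps>0$ there is a smooth path $\varphi^\eps$ in $\scH$, from $\varphi_0$ to $\varphi_L$, whose geodesic curvature satisfies
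\begin{equation}\label{eps}
c\,\omega_{\varphi^\eps}^n=\eps\,e^{B}\omega^n .
\end{equation}
As $\eps\to0$, these paths converge to $\varphi$ in $C^1(X\times[0,L])$.
\end{itemize}
\end{theorem}

This is the existence theorem of \cite{Chen}, in the form given in \cite{Blo,Bou}. To match it with those sources, note that \eqref{eps} is the Monge--Amp\`ere equation
\[
(\omega+dd^c\Phi^\eps)^{n+1}=(n+1)\,\eps\,e^B\omega^n\wedge ds\wedge d^cs
\]
on the product of $X$ with an annulus. For $A\gg0$, the path $(1-\frac sL)\varphi_0+\frac sL\varphi_L+As(s-L)$ is a strict subsolution. The Dirichlet problem therefore has a unique smooth solution \cite[Theorem 1.3]{Blo}, which is invariant by uniqueness. As the boundary is flat, the Laplacian of the solution is bounded independently of $\eps$; see also \cite[Theorem 1 and \S4.2]{PS} for the dependence of the constants. So the solutions converge in $C^1$ to the unique solution of the homogeneous equation, whatever the choice of $B$. Part (i) is the comparison principle for that equation.

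The next proposition involves only the two ends of the geodesic, where the metrics are smooth.

\begin{proposition}\label{segment}
Let $\varphi$ be the weak geodesic from $\varphi_0$ to $\varphi_L$. For all $G\in C^\infty(\R^2)$ and $\xi\in\ft$ we have
\begin{itemize}
\item[(i)] $\displaystyle\int_XG(\dot\varphi_0,\theta_{\xi,\varphi_0})\,\omega_{\varphi_0}^n=\int_XG(\dot\varphi_L,\theta_{\xi,\varphi_L})\,\omega_{\varphi_L}^n$;
\item[(ii)] $\displaystyle E(\varphi_L)-E(\varphi_0)=L\int_X\dot\varphi_L\,\omega_{\varphi_L}^n$;
\item[(iii)] $\displaystyle \scM(\varphi_L)-\scM(\varphi_0)\geq-L\int_X\dot\varphi_0\,(S_{\varphi_0}-\hat S)\,\omega_{\varphi_0}^n$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $K$ with $\Ric(\omega^n)\leq(K-1)\omega$. Since $\varphi$ is $C^1$, we can choose a smooth $T$-invariant $B$ with $|\partial(B+K\varphi)|_0\leq1$ on $X\times[0,L]$, the norm being that of $\omega$. Write $\phi=\varphi^\eps$ for the solution of \eqref{eps}, and put $w=B+K\phi$. For small $\eps$ we have $|\partial w|_0\leq2$, and hence
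\begin{equation}\label{w}
|\partial w|_\phi^2\leq|\partial w|_0^2\,\tr_\phi\omega\leq4\tr_\phi\omega .
\end{equation}
Also $c>0$ and $\int_Xc\,\omega_\phi^n=O(\eps)$, uniformly in $s$.

The functions $\dot\phi$ and $\theta_{\xi,\phi}$ are bounded independently of $\eps$. So \eqref{D} gives
\[
\frac{d}{ds}\int_XG(\dot\phi,\theta_{\xi,\phi})\,\omega_\phi^n=\int_X\partial_1G(\dot\phi,\theta_{\xi,\phi})\,c\,\omega_\phi^n=O(\eps),
\]
and in particular $\frac{d^2}{ds^2}E(\phi)=O(\eps)$. Integrating in $s$ and letting $\eps\to0$ proves (i) and (ii).

For (iii), write \eqref{eps} as $c\,\omega_\phi^n=\eps\,e^{w-K\phi}\omega^n$. Taking $dd^c\log$ on $X$ gives
\begin{align*}
\Ric(\omega_\phi^n)&=dd^c(\log c-w)+K(\omega_\phi-\omega)+\Ric(\omega^n)\\
&\leq dd^c(\log c-w)+K\omega_\phi-\omega ,
\end{align*}
so that $S_\phi\leq\Delta_\phi(\log c-w)+nK-\tr_\phi\omega$. Multiply by $-c$, integrate by parts, complete the square and use \eqref{w}:
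\begin{align*}
-\int_Xc\,S_\phi\,\omega_\phi^n
&\geq\int_X\Big(|\partial\log c|_\phi^2-(\log c,w)_\phi+\tr_\phi\omega-nK\Big)c\,\omega_\phi^n\\
&\geq\int_X\Big(\tr_\phi\omega-\tfrac14|\partial w|_\phi^2-nK\Big)c\,\omega_\phi^n
\ \geq\ -nK\int_Xc\,\omega_\phi^n .
\end{align*}
By \eqref{D} again,
\[
\frac{d^2}{ds^2}\scM(\phi)=\int_X\dot\phi\,\scL_\phi\dot\phi\;\omega_\phi^n-\int_Xc\,(S_\phi-\hat S)\,\omega_\phi^n\geq-C\eps ,
\]
with $C$ independent of $\eps$ and $s$. Taylor's formula now yields
\[
\scM(\varphi_L)-\scM(\varphi_0)\geq-L\int_X\dot\phi_0\,(S_{\varphi_0}-\hat S)\,\omega_{\varphi_0}^n-\tfrac12C\eps L^2,
\]
and we let $\eps\to0$.
\end{proof}

\subsection{The path defined by a test configuration}

Identify $\Y$ over $\C^*$ with $X\times\C^*$. Choose $\psi_0\in\scH$ with $\omega_{\psi_0}=\Omega|_{\Y_1}$, and subtract a constant so that $\psi_0<0$. As $h_\alpha$ is $S^1$-invariant, we can define a smooth path $\psi_s$, $s\in\R$, by $\dot\psi=-h_\alpha$. Let $\Psi$ be the corresponding function on $X\times\C^*$. Then
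\[
\Omega=\omega+dd^c\Psi .
\]
To see this, note that $d^cs(\alpha)=-1$, so $\iota_\alpha dd^c\Psi=d\dot\psi=\iota_\alpha\Omega$. The difference of the two sides is thus a closed $(1,1)$-form annihilated by $\alpha$, and hence by $J\alpha$. It is therefore pulled back from $X$, and it vanishes on $\Y_1$.

It follows that $\psi$ is a subgeodesic in $\scH$, and $\dot\psi$ is bounded. For $\xi\in\ft$, the functions $h_\xi$ and $\theta_{\xi,\psi_s}$ on $X\times\C^*$ are both hamiltonians for $\xi$ with respect to $\Omega$. The second has mean zero on every fibre by \eqref{D}, so they agree by \eqref{fibre}. Consequently, for $G\in C^\infty(\R^2)$,
\begin{equation}\label{limit}
\lim_{s\to\infty}\int_XG(\dot\psi_s,\theta_{\xi,\psi_s})\,\omega_{\psi_s}^n=\int_{\X_0}G(-h_\alpha,h_\xi)\,\Omega^n .
\end{equation}
If $G$ depends only on its second variable, then by \eqref{D} the integral on the left is the same for all potentials in $\scH$. Taking $G(x,y)=y^2$ and polarising, we obtain
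\begin{equation}\label{FM}
\langle\xi,\xi'\rangle=\int_X\theta_\xi\theta_{\xi'}\,\omega^n\qquad(\xi,\xi'\in\ft).
\end{equation}

\begin{lemma}\label{slope}
We have $\limsup_{s\to\infty}\scM(\psi_s)/s\leq\DF(\X,\A)$.
\end{lemma}

\begin{proof}
Choose smooth $S^1$-invariant volume forms $\nu$ on $\Y$ and $\eta$ on $\pr^1$. The form $\rho=\Ric(\nu)-\Ric(\eta)$ represents $c_1(\Y)-\pi^*c_1(\pr^1)$. Define $b$ on $\Y\setminus\Y_0$ by $\Omega^n\wedge\eta=e^b\nu$. Since $\Omega^n\wedge\eta$ is smooth on the compact manifold $\Y$, the function $b$ is bounded above. Hence $\scM(\psi_s)\leq N(s)+C$, where
\[
N(s)=\scM(\psi_s)-\int_{\Y_\tau}b\,\Omega^n .
\]
As $\scM$ depends only on the metric $\Omega|_{\Y_\tau}$, and not on its potential, $N$ is a smooth radial function of $\tau\in\pr^1\setminus\{0\}$.

We compute $dd^cN$ from \eqref{chen-tian}, using that $dd^c$ commutes with the fibre integral $\pi_*$. Since $dd^c\Psi=\Omega-\omega$, the sums telescope, and the last two terms of \eqref{chen-tian} contribute
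\[
\pi_*\Big(\frac{\hat S}{n+1}\Omega^{n+1}-\Ric(\omega^n)\wedge\Omega^n\Big).
\]
The rest of $N$ is the fibre integral against $\Omega^n$ of
\[
\log\frac{\omega_{\psi_s}^n}{\omega^n}-b=\log\frac{\nu}{\omega^n\wedge\eta},
\]
and $dd^c$ of this function is $\Ric(\omega^n)-\rho$. Therefore
\[
dd^cN=\pi_*\Theta,\qquad \Theta=\frac{\hat S}{n+1}\Omega^{n+1}-\rho\wedge\Omega^n .
\]
By Stokes' theorem on the disc $\{|\tau|^2\geq e^{-s}\}$ centred at $\infty$, the derivative $\dot N(s)$ is the integral of $\Theta$ over the preimage of that disc. As $s\to\infty$ this tends to $\int_\Y\Theta=\DF(\X,\A)$.
\end{proof}

\subsection{Varying the base point}

Let $\U=\{f\in\scH:f>\psi_0\}$, a convex neighbourhood of $0$ in $\scH$.

\begin{theorem}\label{velocity}
To each $f\in\U$ one can assign a bounded, measurable, $T$-invariant function $u_f$ on $X$, in such a way that:
\begin{itemize}
\item[(i)] for each $x\in X$, the function $f\mapsto u_f(x)$ is concave on $\U$;
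\item[(ii)] for all $G\in C^\infty(\R^2)$ and $\xi\in\ft$,
\[
\int_XG(u_f,\theta_{\xi,f})\,\omega_f^n=\int_{\X_0}G(-h_\alpha,h_\xi)\,\Omega^n;
\]
\item[(iii)] $\displaystyle\DF(\X,\A)\geq-\int_Xu_f\,(S_f-\hat S)\,\omega_f^n$.
\end{itemize}
\end{theorem}

\begin{proof}
For $L\geq1$, let $\varphi^{f,L}$ be the weak geodesic on $[0,L]$ from $f$ to $\psi_L$. Let $u_{f,L}$ and $v_{f,L}$ be its velocities at $s=0$ and $s=L$. We apply Theorem \ref{chen}(i) three times.

First, $\psi\leq\varphi^{f,L}$ on $[0,L]$, with equality at $s=L$. Hence
\begin{equation}\label{end}
v_{f,L}\leq\dot\psi_L .
\end{equation}
Second, if $L'>L$ then $\varphi^{f,L}_L=\psi_L\leq\varphi^{f,L'}_L$. So $\varphi^{f,L}\leq\varphi^{f,L'}$ on $[0,L]$, with equality at $s=0$, and $u_{f,L}\leq u_{f,L'}$. Third, for $f,g\in\U$ and $\lambda\in[0,1]$,
\[
(1-\lambda)\varphi^{f,L}+\lambda\varphi^{g,L}\leq\varphi^{(1-\lambda)f+\lambda g,\,L},
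\]
because the left hand side is a subgeodesic with the same endpoints as the right. Differentiating at $s=0$ shows that $u_{f,L}$ is concave in $f$.

By Proposition \ref{segment}(i), the continuous functions $u_{f,L}$ and $v_{f,L}$ have the same distribution with respect to $\omega_f^n$ and $\omega_{\psi_L}^n$ respectively, and so they have the same range. By \eqref{end} and monotonicity in $L$, this range lies in the interval $[\min u_{f,1},\max|h_\alpha|]$, which does not depend on $L$. The increasing limit
\[
u_f=\lim_{L\to\infty}u_{f,L}
\]
is therefore bounded, and it satisfies (i). For (iii), divide Proposition \ref{segment}(iii) by $L$, let $L\to\infty$, and use Lemma \ref{slope} and dominated convergence.

It remains to prove (ii). By \eqref{limit} and the normalisation of $h_\alpha$, we have $\frac{d}{ds}E(\psi_s)=\int_X\dot\psi_s\,\omega_{\psi_s}^n\to0$, so that $E(\psi_L)/L\to0$. Then \eqref{end} and Proposition \ref{segment}(ii) give
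\[
\int_X|\dot\psi_L-v_{f,L}|\,\omega_{\psi_L}^n=\int_X\dot\psi_L\,\omega_{\psi_L}^n-\frac{E(\psi_L)-E(f)}{L}\longrightarrow0 .
\]
The functions $\dot\psi_L$, $v_{f,L}$ and $\theta_{\xi,\psi_L}$ are bounded independently of $L$, and $G$ is Lipschitz on bounded sets. Hence, by Proposition \ref{segment}(i),
\begin{align*}
\int_XG(u_{f,L},\theta_{\xi,f})\,\omega_f^n&=\int_XG(v_{f,L},\theta_{\xi,\psi_L})\,\omega_{\psi_L}^n\\
&=\int_XG(\dot\psi_L,\theta_{\xi,\psi_L})\,\omega_{\psi_L}^n+o(1).
\end{align*}
Now let $L\to\infty$, using dominated convergence on the left and \eqref{limit} on the right.
\end{proof}

\begin{remark}
Take $T$ trivial and $f=0$. By (ii), the $L^q$-norm of $u_0$ is the norm $\|(\X,\A)\|_q$ of \cite{Der}, namely the $L^q$-norm of $h_\alpha$ on $\X_0$. So (iii) and H\"older's inequality give
\[
\|S_0-\hat S\|_p\,\|(\X,\A)\|_q\geq-\DF(\X,\A)
\]
for every K\"ahler metric $\omega$ in the class and all conjugate exponents $p,q$. This is the lower bound on the Calabi functional of \cite{Don05,Der}.
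\end{remark}

\section{Extremal metrics and relative K-stability}\label{sec-extremal}

\subsection{Relative K-semistability}

Now let $T$ be maximal and let $\omega$ be extremal. By Calabi's theorem \cite{Cal}, the identity component of the isometry group of $\omega$ is a maximal compact subgroup of $\Aut_0(X)$. Such subgroups are conjugate, so after pulling back $\omega$ by an element of $\Aut_0(X)$ we may assume that it is $T$-invariant.

Every $T$-invariant function in $\ker\scL_0$ has the form $\theta_\xi+a$, with $\xi\in\ft$ and $a\in\R$. Indeed, its hamiltonian vector field is holomorphic and Killing, has a zero, and commutes with $T$. Together with $T$ it thus generates a compact torus of reduced automorphisms, which equals $T$ by maximality.

In particular $S_0-\hat S=\theta_\chi$ for some $\chi\in\ft$. For $f\in\scH$ put
\[
R_f=S_f-\hat S-\theta_{\chi,f},
\]
so that $R_0=0$.

\begin{proposition}\label{semi}
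Let $(\X,\A)$ be a $T$-invariant test configuration. For all $f\in\U$,
\begin{equation}\label{key}
\DF_T(\X,\A)\geq-\int_Xu_f\,R_f\,\omega_f^n .
\end{equation}
In particular $\DF_T(\X,\A)\geq0$.
\end{proposition}

\begin{proof}
By \eqref{FM} we have $F(\beta_i)=\langle\beta_i,\chi\rangle$, and so
\[
\DF_T(\X,\A)=\DF(\X,\A)-\langle\alpha,\chi\rangle .
\]
Theorem \ref{velocity}(ii), with $G(x,y)=xy$, says that $-\langle\alpha,\chi\rangle=\int_Xu_f\,\theta_{\chi,f}\,\omega_f^n$. Adding this to Theorem \ref{velocity}(iii) gives \eqref{key}. For the last statement take $f=0$.
\end{proof}

\subsection{The proof of relative K-stability}\label{sec-stable}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{semi}, we assume that $\DF_T(\X,\A)=0$ and show that $\|\alpha^\perp\|_2=0$.

Let $g$ be a smooth $T$-invariant function, scaled so that $\pm g\in\U$. Choose $C$ with $|u_{\pm g}-u_0|\leq C$ on $X$. For $|t|\leq1$, concavity gives $u_{tg}-u_0\geq-C|t|$, and then also $u_{tg}-u_0\leq u_0-u_{-tg}\leq C|t|$. By \eqref{D} and $R_0=0$, the derivative of $R_{tg}$ at $t=0$ is $-\scL_0g$. Thus, uniformly on $X$,
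\[
u_{tg}=u_0+O(|t|),\qquad R_{tg}\,\omega_{tg}^n=\big(-t\,\scL_0g+O(t^2)\big)\,\omega^n .
\]
Taking $f=tg$ in \eqref{key}, we find
\[
0\geq t\int_Xu_0\,\scL_0g\;\omega^n+O(t^2).
\]
Since $t$ can have either sign, $\int_Xu_0\,\scL_0g\;\omega^n=0$.

As $u_0$, $\scL_0$ and $\omega$ are $T$-invariant, averaging extends this identity to all smooth $g$. So $\scL_0u_0=0$ in the sense of distributions. By elliptic regularity, $u_0$ agrees almost everywhere with a smooth $T$-invariant element of $\ker\scL_0$, that is, with $\theta_\xi+a$ for some $\xi\in\ft$ and $a\in\R$. Finally, Theorem \ref{velocity}(ii) with $f=0$ and $G(x,y)=(x-y-a)^2$ gives
\[
0=\int_{\X_0}(h_\alpha+h_\xi+a)^2\,\Omega^n=\|\alpha+\xi\|_2^2+a^2[\omega]^n .
\]
Hence $\|\alpha^\perp\|_2\leq\|\alpha+\xi\|_2=0$.
\end{proof}

\end{document}
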